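# Range of validity of the H-theorem for Couette states in a lattice model with non-conservative interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relative entropy $H$ of the one-particle distribution with respect to the steady state is the natural candidate for a Lyapunov functional of a driven granular fluid. In a lattice model for granular-like velocity fields, Plata and Prados proved that $H$ is monotonic when the steady state is Gaussian, and left open the non-Gaussian Couette state. We settle this problem, up to absolute constants in the thresholds, for every inelasticity, shear and pair of wall temperatures. Below a threshold inelasticity, whose dependence on the walls is explicit, $H$ decreases from every initial condition of finite entropy. Above a constant multiple of this threshold $H$ can increase, unless both wall temperatures are comparable to that of uniform shear flow. We also give an explicit coarse-grained relative entropy that decreases monotonically and exponentially for all values of the parameters, with or without bulk heating.

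## I. Introduction

An $H$-theorem expresses irreversibility through a functional of the probability distribution function (PDF) that decreases until the steady state is reached. For a Markov process, the relative entropy with respect to the stationary distribution is such a functional [1]. Kinetic equations are nonlinear, and no general principle ensures that the one-particle analogue

$$H[f]=\int dx\,dv\,f\ln\frac{f}{f_{\rm st}}\tag{1}$$

is monotonic when $f_{\rm st}$ is a nonequilibrium steady state (NESS).

Granular fluids are a standard test of this question. There, Boltzmann's functional $\int f\ln f$ is not monotonic [2,3]. Marconi, Puglisi and Vulpiani [3] proposed Eq. (1) instead, and their proposal has received further numerical support [4,5]. For nearly elastic, homogeneous hard spheres, Mischler and Mouhot constructed a Lyapunov functional of a different form [6].

Other nonlinear equations point in both directions. On a finite state space, the relative entropy remains a Lyapunov function for a class of weakly nonlinear Markov processes [7]. In contrast, Evans and Pilakoutas [8] recently showed that it can increase for an elastic gas in a bath of non-uniform temperature, however weak the self-collisions are. The usual free energy also fails for a Vlasov–Fokker–Planck equation with non-reciprocal forces [9]. Monmarché obtained a replacement for it, in general not explicit, from the many-particle entropy [10].

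The closest work to ours is that of Plata and Prados [11], see also Ref. [12], on the lattice model of Refs. [13,14]. They derived the balance equation for $H$ and inferred global stability from its long time limit, without a rate of convergence. They proved monotonicity for Gaussian steady states of uniform temperature, assuming that the Gram–Charlier series of $f$ converges. They expected an extension to the Couette state, which is not Gaussian. To our knowledge, this case has remained open.

Here we determine when the extension is possible. Let $\nu$ be the macroscopic inelasticity, $a$ the velocity difference between the walls, and $T_0\le T_1$ their temperatures. Define

$$R=\frac{T_1}{T_0},\qquad \Theta=\frac{a^2+T_1(1+\ln R)}{T_0}.\tag{2}$$

We prove that there are absolute constants $C_\pm>0$ with the following properties. In the Couette problem, $H$ is non-increasing for every initial condition with $H<\infty$ if

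$$\nu\Theta\le C_-\qquad\text{or}\qquad T_0=T_1=\frac{2a^2}{\nu}.\tag{3}$$

Conversely, if $H$ is non-increasing for every such initial condition, then

$$\nu\Theta\le C_+\qquad\text{or}\qquad \frac1{C_+}\frac{2a^2}{\nu}\le T_0\le T_1\le C_+\frac{2a^2}{\nu}.\tag{4}$$

The second alternative in Eq. (3) is the Gaussian case of Ref. [11], for which we remove the assumption on the series.

Since $H$ fails outside the region (4), another functional is needed there. We show that smoothing the velocities with a Gaussian and weighting space with $\sin\pi x$ gives an $H$-theorem for all parameters, together with an exponential rate.

The plan is as follows. Section II recalls the model and represents its solutions by Brownian paths. Section III proves global stability by means of the coarse-grained functional. Equation (4) is proved in Sec. IV and Eq. (3) in Sec. V. Section VI contains the conclusions, and the Appendices contain the longer estimates.

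## II. The model: kinetic equation and steady states

Each of the $N$ sites of a one-dimensional lattice carries a velocity, and nearest neighbours collide with restitution coefficient $\alpha$. In the continuum limit with $\nu=(1-\alpha^2)N^2>0$ fixed, molecular chaos leads to [11,14]

$$\partial_tf=\partial_x^2f+\gamma\,\partial_v[(v-u)f]+\frac\xi2\,\partial_v^2f,\qquad\gamma=\frac\nu2 .\tag{5}$$

Here $0\le x\le1$, $\int dv\,f=1$, and $\xi\ge0$ is the strength of a stochastic thermostat. The average velocity $u=\int dv\,vf$ obeys $\partial_tu=\partial_x^2u$. All our results concern Eq. (5).

### A. Boundary conditions and nonequilibrium steady states

At the wall $x=j$, with $j=0,1$, the PDF is a Gaussian $M_j(v)$ of mean $u_j$ and variance $T_j>0$. By symmetry we may take $u_0=0$, $u_1=a\ge0$ and $T_0\le T_1$. The steady velocity profile is $ax$. The Couette state is the NESS for $\xi=0$.

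Once $u$ is known, Eq. (5) is linear and is solved by the Feynman–Kac formula. Let $X$ be a Brownian motion with generator $\partial_x^2$ started at $x$. Let $\tau$ be its exit time from $(0,1)$, and put $\bar\tau=\min(\tau,t)$. Then $f(x,\cdot,t)$ is the law of

$$V=e^{-\gamma\bar\tau}V_*+\gamma\int_0^{\bar\tau}dt'\,e^{-\gamma t'}u(X_{t'},t-t')+\Big[\frac\xi\nu\big(1-e^{-\nu\bar\tau}\big)\Big]^{1/2}Z .\tag{6}$$

Here $Z$ is an independent standard Gaussian. The velocity $V_*$ is drawn from $M_{X_\tau}$ if $\tau\le t$, and from $f(X_t,\cdot,0)$ otherwise.

The NESS is obtained by setting $\bar\tau=\tau$ and $u=ax$. Conditioning on the path shows that *$f_{\rm st}(x,\cdot)$ is a mixture of Gaussians with means in $[0,a]$ and variances at most $\max(T_1,\xi/\nu)$.* For $\xi=0$, we have $f_{\rm st}=\rho_0+\rho_1$, where

$$\rho_j(x,v)=\mathbb E\big[\lambda M_j(Y_\tau);X_\tau=j\big],\qquad\lambda=e^{\gamma\tau},\qquad\dot Y=\gamma(Y-aX),\quad Y_0=v.\tag{7}$$

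A prime denotes $\partial_x$. Velocity averages at fixed $x$ are written $\langle\cdot\rangle$ for $f_{\rm st}$ and $\langle\cdot\rangle_f$ for $f$. We also set

$$c=v-ax,\qquad w=\langle c\rangle_f,\qquad r=f/f_{\rm st},\qquad s=-\partial_v\ln f_{\rm st}.$$

For $\xi=0$, the stationary equation and its weak form read

$$f_{\rm st}''=\gamma(cs-1)f_{\rm st},\qquad\langle G\rangle''=\gamma\langle c\,\partial_vG\rangle\quad\text{for }G=G(v).\tag{8}$$

Each $\rho_j$ satisfies the first equation, with $s_j=-\partial_v\ln\rho_j$ in place of $s$.

We use the elementary relations $\mathbb P(X_\tau=1)=x$, $\mathbb E[\tau|X_\tau]\le1/6$ and

$$\mathbb P(\tau>t)\ge e^{-\pi^2t}\sin\pi x,\qquad\mathbb E[e^{q\tau}|X_\tau]\le\frac{\sqrt q}{\sin\sqrt q}\quad(0<q<\pi^2).\tag{9}$$

Let $\mathcal E_\ell$ be the event that $X$ reaches $0$ before reaching $3\ell$ and before time $\ell^2$. By scaling, its probability is bounded below by an absolute constant for $x\in[\ell,2\ell]$. The symbols $\lesssim$, $\gtrsim$ and $O(\cdot)$ involve absolute constants unless stated otherwise.

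### B. Entropy balance

For $\xi=0$, the balance equation of Ref. [11] is $dH/dt=\mathcal D[f]$, with

$$\mathcal D[f]=-\int dx\,\Big\langle\frac{r'^2}{r}\Big\rangle+\gamma\int dx\,w\,\langle\partial_vr\rangle .\tag{10}$$

If $f_{\rm st}$ is smooth, then $\langle\partial_vr\rangle=\langle s\rangle_f$. We call a PDF *regular* if $r$ is smooth, positive and equal to one near the walls, and $\partial_vr$ has compact support. In Secs. III and V we compute with regular initial conditions. Appendix A justifies these computations and extends them to general data.

## III. Global stability

In this section $\nu$, $\xi$, $a$, $T_0$ and $T_1$ are arbitrary. Let $F$ and $F_{\rm st}$ be the velocity convolutions of $f$ and $f_{\rm st}$ with a centred Gaussian of variance $\Delta$. Divergences smoothed in this way are familiar in statistics [15]. We define

$$h(x,t)=\int dv\,F\ln\frac F{F_{\rm st}},\qquad\mathcal H_\Delta=\int_0^1dx\,h\,\sin\pi x .\tag{11}$$

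This functional is finite whenever the energy is finite. It is non-negative and vanishes only at $f=f_{\rm st}$, because Gaussian convolution is injective.

*Let $T_+=\max(T_1,\xi/\nu)+a^2/4$. For every initial condition of finite energy and all $t_2\ge t_1\ge0$,*

$$\mathcal H_\Delta(t_2)\le\exp\Big[-\Big(\pi^2-\nu\sqrt{T_+/\Delta}\Big)(t_2-t_1)\Big]\,\mathcal H_\Delta(t_1).\tag{12}$$

*In particular, $\mathcal H_\Delta$ is a strict Lyapunov functional if $\Delta>\nu^2T_+/\pi^4$.*

To prove this, note that the convolution of $vf$ is $vF+\Delta\partial_vF$. Hence

$$\partial_tF=\mathcal LF-\gamma w\,\partial_vF,\qquad\mathcal L=\partial_x^2+\gamma\,\partial_v(c\,\cdot)+D\,\partial_v^2,\qquad D=\frac\xi2+\gamma\Delta,$$

and $\mathcal LF_{\rm st}=0$. With $\varphi=\ln(F/F_{\rm st})$, the chain rule gives

$$(1+\varphi)\mathcal LF=\mathcal L(F\varphi)-F\varphi'^2-DF(\partial_v\varphi)^2 .$$

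Put $S=-\partial_v\ln F_{\rm st}$ and $y=\int dv\,F\,\partial_v\varphi=\int dv\,FS$. Integrating over $v$ and using $\int dv\,F(\partial_v\varphi)^2\ge y^2$, we obtain

$$\partial_th\le h''+\gamma\,y\,(w-\Delta y).\tag{13}$$

Both factors in the last term are controlled by $h$. Let $V$ have law $f_{\rm st}(x,\cdot)$, and let $\tilde V=V+\sqrt\Delta\,\tilde Z$ with $\tilde Z$ an independent standard Gaussian. Differentiating the convolution gives Tweedie's formula [16],

$$S=\Delta^{-1/2}\,\mathbb E[\tilde Z\,|\,\tilde V=v],\qquad c-\Delta S=\mathbb E[V-ax\,|\,\tilde V=v].$$

The mixture property of Sec. II A and Hoeffding's lemma imply $\mathbb E\,e^{q(V-ax)}\le e^{q^2T_+/2}$. By Jensen's inequality, for all real $q$,

$$\int dv\,F_{\rm st}\,e^{qS}\le e^{q^2/(2\Delta)},\qquad\int dv\,F_{\rm st}\,e^{q(c-\Delta S)}\le e^{q^2T_+/2}.$$

We insert these bounds in the entropy inequality $q\int FA\le h+\ln\int F_{\rm st}e^{qA}$ and optimise over $q$, as in Ref. [17]. This yields $y^2\le2h/\Delta$ and $(w-\Delta y)^2\le2T_+h$. Therefore

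$$\partial_th\le h''+\nu\sqrt{T_+/\Delta}\;h.\tag{14}$$

Since $h$ vanishes at the walls, multiplying by $\sin\pi x$ and integrating proves Eq. (12).

By Pinsker's inequality, the characteristic functions satisfy $|\hat f(x,q,t)-\hat f_{\rm st}(x,q)|^2\le2e^{\Delta q^2}h(x,t)$. Thus every Fourier mode in velocity relaxes exponentially in $L^2(\sin\pi x\,dx)$, and $f$ converges weakly to $f_{\rm st}$.

## IV. Inadequacy of H as a general Lyapunov functional

From now on $\xi=0$. Here we prove that *$H$ increases from some regular initial condition whenever Eq. (4) is violated.*

### A. A criterion for the growth of H

Let $f_0=r_0f_{\rm st}$ be regular. The relative entropy of $f(t)$ with respect to $f_0$ is non-negative, so

$$H[f(t)]-H[f_0]\ge\int dx\,dv\,[f(t)-f_0]\ln r_0 .$$

By the weak form of Eq. (5), the derivative of the right-hand side at $t=0$ is

$$\int dx\,\big\langle r_0''-r_0'^2/r_0-\gamma(c-w)\,\partial_vr_0\big\rangle=\mathcal D[f_0].$$

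The equality follows by testing the stationary equation with $r_0-1$. Hence $\mathcal D[f_0]>0$ implies $H(t)>H(0)$ for all small $t>0$. No smoothness of $f_{\rm st}$ is needed.

Take $r_0=1+\epsilon\,\phi(x)[G(v)-\langle G\rangle]$, with $\phi$ smooth and compactly supported in $(0,1)$. Then $\mathcal D=\epsilon^2\mathcal Q+O(\epsilon^3)$ for fixed $G$ and $\phi$, where

$$\mathcal Q=\int dx\,\Big[\gamma\phi^2\langle cG\rangle\langle\partial_vG\rangle-\phi'^2\,{\rm Var}\,G-\phi^2\big(\langle G\rangle'\big)^2\Big].\tag{15}$$

It suffices to find a smooth $G$ with bounded derivative for which $\mathcal Q>0$. Indeed, cutting off $\partial_vG$ at large $|v|$ makes $f_0$ regular and changes $\mathcal Q$ arbitrarily little. For the last term this follows from Eq. (8).

### B. An explicit example

*For walls at rest, the $H$-theorem fails whenever $\nu>4\pi^2/3$, even if $T_0=T_1$.*

For $a=0$, the NESS is a mixture of centred Gaussians of variance $\theta=T_{X_\tau}e^{-\nu\tau}$. Since $q_0=2\pi^2/\nu<3/2$, we can choose $q$ with $\max(0,2q_0-2)<q<\min(1,q_0)$. Let

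$$G=v+\omega^{-q/2}g,\qquad g=\frac v\omega\,e^{-v^2/(2\omega^2)} .$$

By parity $\langle G\rangle=0$, and clearly $\langle cG\rangle\ge\langle v^2\rangle$. On the support of a fixed $\phi$, Gaussian integration and Eq. (9) give

$$\langle\partial_vg\rangle=\frac1\omega\,\mathbb E\Big(1+\frac\theta{\omega^2}\Big)^{-3/2}\gtrsim\omega^{q_0-1},\qquad\langle g^2\rangle\le\mathbb E\min\Big(1,\frac\omega{\sqrt\theta}\Big)\lesssim\omega^q,$$

with constants independent of $\omega\to0$. The negative terms in Eq. (15) remain bounded. The positive one is at least of order $\omega^{q_0-1-q/2}$, which diverges.

### C. Arbitrary walls

Suppose that no constant $C_+$ works in Eq. (4). Then the $H$-theorem holds along a sequence of parameters with $\gamma\Theta\to\infty$ and with either $a^2/(\gamma T_1)\to0$ or $\gamma T_0/a^2\to0$. A subsequence falls into one of four regimes:

1. $\gamma\to\infty$ and $a^2/(\gamma T_1)\to0$.
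2. $\inf\gamma>0$ and $\gamma T_0/a^2\to0$.
3. Both $\gamma$ and $\gamma a^2/T_1$ are bounded.
4. $\gamma\to0$ and $\gamma a^2/T_1\to\infty$.

Indeed, unbounded $\gamma$ leads to regime 1 or 2. Bounded $\gamma$ with unbounded $\gamma a^2/T_1$ leads to regime 2 or 4. We reach a contradiction by finding, in each regime, a regular PDF with $\mathcal D>0$ far enough along the sequence. Regimes 3 and 4 are treated in Appendix C.

In regimes 1 and 2 the growth takes place in a boundary layer, at the hot and at the cold wall, respectively. Using the symmetry $(x,v)\to(1-x,a-v)$, we place that wall at $x=0$. We call its temperature $T_w$, and that of the other wall $\bar T_w$. Constants may now depend on $\inf\gamma$. The steady temperature $T=\langle c^2\rangle$ solves $T''=\nu T-2a^2$, so

$$T=\frac{T_w\sinh[\sqrt\nu(1-x)]+\bar T_w\sinh(\sqrt\nu x)}{\sinh\sqrt\nu}+\frac{4a^2}\nu\,\frac{\sinh(\sqrt\nu x/2)\sinh[\sqrt\nu(1-x)/2]}{\cosh(\sqrt\nu/2)} .$$

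Let $\ell\le\min(1/4,\gamma^{-1/2})$. On $[\ell,2\ell]$, the temperature is comparable to $T_\ell=T(\ell)$, and

$$T_\ell\gtrsim T_w+a^2\ell/\sqrt\gamma\ge a^2\ell^2 .\tag{16}$$

Take $\omega\ge\gamma a\ell^3$ and $G=g(v/\omega)+v/\sqrt{T_\ell}$. Here $g$ is smooth and odd, and its slope lies in $[0,1]$, equals one on $[-1,1]$ and vanishes outside $[-2,2]$.

On $[\ell,2\ell]$ we have $|\langle g\rangle|\le2$ and, by Eq. (8), $|\langle g\rangle''|\le4/\ell^2$. Interpolation and Eq. (16) give $|\langle G\rangle'|\lesssim1/\ell$. Moreover,

$${\rm Var}\,G\lesssim1,\qquad\langle cG\rangle\gtrsim\sqrt{T_\ell},\qquad\langle\partial_vG\rangle\ge P_\omega/\omega,$$

where $P_\omega$ is the minimum of $\mathbb P(|V|\le\omega)$ over $x\in[\ell,2\ell]$. The second bound holds because $g$ is non-decreasing. Let $\phi$ be a fixed function of $x/\ell$ supported in this layer. Equation (15) then shows that $\mathcal Q>0$ as soon as

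$$\Xi=\gamma\ell^2\sqrt{T_\ell}\,P_\omega/\omega\tag{17}$$

exceeds a constant. Let $\vartheta>0$ be small and fixed.

In regime 1, choose $\ell=\gamma^{-1/2}$ and $\omega=\vartheta\sqrt{T_w}$, so that $\gamma a\ell^3=o(\omega)$. The integral term in Eq. (6) is non-negative, with mean at most $ax=o(\omega)$. By Brownian scaling, the probability that $X_\tau=0$ and $\gamma\tau\ge\ln(2/\vartheta)$ is eventually $\gtrsim[\ln(2/\vartheta)]^{-1/2}$. Requiring also $|V_*|\le\sqrt{T_w}$ gives the same lower bound for $P_\omega$. Hence $\Xi\gtrsim\vartheta^{-1}[\ln(2/\vartheta)]^{-1/2}$.

In regime 2, choose $\ell=\vartheta\gamma^{-1/2}$ and $\omega=4\gamma a\ell^3$, so that $\sqrt{T_w}=o(\omega)$. On $\mathcal E_\ell$ we have $|V|\le|V_*|+3\omega/4$, and thus $P_\omega\gtrsim1$ eventually. Equation (16) gives $\Xi\gtrsim\vartheta^{-1/2}$.

In both regimes, a sufficiently small $\vartheta$ yields $\mathcal Q>0$. Together with Appendix C, this proves Eq. (4).

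## V. H-theorem for the Couette state

### A. The Gaussian case

If $T_0=T_1=T=a^2/\gamma$, the NESS is Gaussian, with $s=c/T$ and $(\ln f_{\rm st})'=ac/T$. Since $\int dv\,f'=0$, the Cauchy–Schwarz inequality gives

$$\Big\langle\frac{r'^2}r\Big\rangle\ge\big\langle(\ln r)'\big\rangle_f^2=\frac{a^2w^2}{T^2}=\gamma w\langle s\rangle_f .$$

Hence $\mathcal D\le0$. This recovers the result of Ref. [11] without a series expansion.

### B. The non-Gaussian case

Let $\psi=\sqrt f-\sqrt{f_{\rm st}}$. We prove that, *if $\nu\Theta\le C_-$, every solution of finite initial entropy satisfies*

$$H(t_2)+\int_{t_1}^{t_2}dt\int dx\,dv\,\psi^2\le H(t_1),\qquad t_2\ge t_1\ge0.\tag{18}$$

The inelastic term in Eq. (10) cannot simply be treated as a small perturbation. For a PDF concentrated at a large velocity $v$, both terms are of order $\gamma v^2$. The proof extracts this common part exactly.

We choose units with $T_1=1$. Let $z_0=1-x$, $z_1=x$ and $k_j=\sqrt{\gamma/T_j}\,|v-u_j|$. Appendix B shows that, for small $\gamma\Theta$ and uniformly in $v$,

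$$\big|\partial_{z_j}\ln\rho_j-k_j\big|\le\frac1{z_j}+\frac12,\qquad|s-c|\le B(x),\qquad B^2(x)\lesssim\frac\Theta x .\tag{19}$$

First, we bound the diffusive term. Fix $v$ and $j$ and drop the index. Let a dot denote $\partial_z$, and put $\chi=\sqrt r-1$, $\Psi=\sqrt\rho\,\chi$ and $\beta=\dot\rho/\rho$. Since $\chi$ vanishes at both walls and $\int dz\,\Psi\dot\Psi=0$, integration by parts gives

$$\int dz\,(4\rho\dot\chi^2-\ddot\rho\chi^2)=\int dz\,\big[4\dot\Psi^2-2(\beta-k)\Psi\dot\Psi\big]\ge\frac12\int dz\,\big[4\dot\Psi^2-(\beta-k)^2\Psi^2\big].$$

The ground-state substitution with $\sqrt{z(1-z)}$ gives the classical Hardy inequality

$$4\int dz\,\dot\Psi^2\ge\int dz\,\Big(\frac1z+\frac1{1-z}\Big)^2\Psi^2 .$$

Also,

$$\Big(\frac1z+\frac1{1-z}\Big)^2-\Big(\frac1z+\frac12\Big)^2\ge\frac1{z(1-z)} .$$

We combine these inequalities with Eq. (19), sum over $j$, integrate over $v$ and use Eq. (8). The result is

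$$\int dx\,\Big\langle\frac{r'^2}r\Big\rangle\ge\int dx\,dv\,\Big[\gamma(cs-1)+\frac1{2x(1-x)}\Big]\psi^2 .\tag{20}$$

Second, we bound the inelastic term at fixed $x$. Put $\eta^2=\int dv\,\psi^2$, $P^2=\int dv\,c^2\psi^2$ and $\kappa=\langle c^4\rangle^{1/4}$. We claim that

$$w\langle s\rangle_f\le\int dv\,cs\,\psi^2+(12\kappa^2+5B^2)\,\eta^2 .\tag{21}$$

Suppose that $\eta\le1/2$. From $f-f_{\rm st}=\psi^2+2\psi\sqrt{f_{\rm st}}$ we get $|w|\le(P+2\kappa)\eta$, so $w^2\le P^2/2+8\kappa^2\eta^2$. Since $\langle s-c\rangle=0$ and $\int dv\,|f-f_{\rm st}|\le2\eta$,

$$w\langle s\rangle_f\le w^2+2B\eta|w|\le\tfrac32w^2+2B^2\eta^2\le\tfrac34P^2+(12\kappa^2+2B^2)\eta^2 .$$

Equation (21) follows, because $\int dv\,cs\,\psi^2\ge P^2-BP\eta\ge\frac34P^2-B^2\eta^2$.

Suppose now that $\eta>1/2$. We have ${\rm Cov}_f(c,s)\ge{\rm Var}_fc-B\sqrt{{\rm Var}_fc}\ge-B^2/4$. Using $f=\psi^2+2\sqrt{ff_{\rm st}}-f_{\rm st}$ and $\langle cs\rangle=1$,

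$$w\langle s\rangle_f\le\langle cs\rangle_f+\frac{B^2}4\le\int dv\,cs\,\psi^2+2(\kappa^2+\kappa B)+\frac{B^2}4 .$$

The terms after the integral add up to at most $3\kappa^2+5B^2/4$, and $4\eta^2>1$. This proves Eq. (21).

The terms containing $cs$ in Eqs. (20) and (21) cancel in Eq. (10), which leaves

$$\mathcal D[f]\le-\int dx\,\eta^2\Big[\frac1{2x(1-x)}-\gamma(1+12\kappa^2+5B^2)\Big].$$

The mixture property gives $\kappa\le a+3^{1/4}$. The second term in the bracket is therefore $O(\gamma\Theta/x)$. If $C_-$ is small enough, the bracket is at least $1/[4x(1-x)]\ge1$, and Eq. (18) follows.

## VI. Conclusions

We have located, up to absolute constants, the Couette states of the lattice model for which the relative entropy is a Lyapunov functional. The $H$-theorem of Ref. [11] extends to an open set of non-Gaussian steady states, for initial conditions arbitrarily far from stationarity. It does not extend to all of them.

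For walls at rest, the threshold inelasticity is of order $1/[R(1+\ln R)]$. For equal wall temperatures $T$ and strong shear, $a^2\gg T$, the behaviour is re-entrant. The theorem holds for $\nu\ll T/a^2$ and fails for $T/a^2\ll\nu\ll a^2/T$. It holds again at $\nu=2a^2/T$, and fails for $\nu\gg a^2/T$.

These failures are transient and do not signal an instability. For large enough $\Delta$, the functional $\mathcal H_\Delta$ decays monotonically and exponentially in every case.

We have not evaluated $C_\pm$, so the exact boundary between Eqs. (3) and (4) remains undetermined. Our proofs also rely on the closed equation for $u$, and they make no statement about the inelastic Boltzmann equation.

## Appendix A: Regularity and general initial conditions

Consider a regular initial condition in the parameter range of Sec. V. The NESS is either Gaussian or has small $\gamma$. In the latter case, Eq. (7) can be differentiated $n$ times in $v$ when $(n+1)\gamma<\pi^2$. The derivatives have Gaussian bounds, because $Y$ moves away from $[0,a]$ when it starts outside this interval.

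Equation (6) gives the same bounds for $f$ on bounded time intervals, as well as $|\ln f|+|\ln f_{\rm st}|\le C(1+v^2)$. Here $C$ may depend on the solution. For fixed $v$, Eq. (5) is a heat equation with a source and compatible boundary data. Thus $f$ is a classical solution, with Gaussian bounds on $\partial_tf$ and $f''$. At fixed $v$,

$$\int dx\,f''\ln r=-\int dx\,f_{\rm st}\frac{r'^2}r+\gamma\int dx\,(cs-1)(f-f_{\rm st}).$$

We have $|s|\le C(1+|v|)$, by Eq. (B1) or by the Gaussian form, so this identity can be integrated over $v$. The inelastic term contributes $\gamma\int dx\,[1-\langle(c-w)s\rangle_f]$, and the sum is Eq. (10).

In Sec. III, $F$ and $F_{\rm st}$ solve uniformly parabolic equations and have Gaussian upper and lower bounds. The computations there are therefore valid for all parameters.

Now let $f_0$ have finite energy, which is automatic if $H[f_0]<\infty$. Truncate $r$ from above and below, set it to one outside a compact set, mollify it, and normalise at each $x$. This gives regular PDFs that converge to $f_0$ in $L^1$ with weight $1+v^2$. Their values of $\mathcal H_\Delta$ converge, and so do those of $H$ when $H[f_0]<\infty$.

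The corresponding average velocities converge, so by Eq. (6) the solutions converge weakly. The functionals $H$, $\mathcal H_\Delta$ and $\int\psi^2$ are weakly lower semicontinuous. Hence Eqs. (12) and (18) pass to the limit for $t_1=0$. Restarting the solution at $t_1$ gives the general case.

## Appendix B: Derivation of Eq. (19)

Let $\delta^2=\gamma(1+a^2/T_0)\le\gamma\Theta$ be small. Fix $j$ and put

$$K_t=\sqrt{\gamma/T_j}\,(Y_t-u_j),\qquad\mu_t=\sqrt{\gamma/T_j}\,(aX_t-u_j).$$

Then $\dot K=\gamma(K-\mu)$, $|\mu|\le\delta$ and $|K_0|=k$. Equation (7) becomes

$$\rho_j=M_j(v)\,\mathbb E[\Omega;X_\tau=j],\qquad\Omega=\exp\int_0^\tau dt\,[\gamma-K(K-\mu)]\le e^{2\delta^2\tau}.$$

Let $\tilde{\mathbb E}$ be the normalised average with weight $\Omega\,\mathbf 1_{X_\tau=j}$. Differentiating Eq. (7) gives

$$\sqrt{\gamma T_j}\,s_j=\tilde{\mathbb E}[\lambda K_\tau],\qquad U\equiv\rho_j''/\rho_j=(K_0-\mu_0)\,\tilde{\mathbb E}[\lambda K_\tau]-\gamma .$$

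Solving the equation for $K$ gives $|\lambda K_\tau-K_0|\le(\lambda^2-1)(k+\delta)$. We now show that $\tilde{\mathbb E}[\lambda^2-1]\lesssim\gamma/(1+k)$.

For $k\le2$, we have $\Omega\gtrsim1$ on $\{\tau\le1\}$, an event of conditional probability at least $5/6$. Equation (9) gives $\mathbb E[\Omega(\lambda^2-1)|X_\tau=j]\lesssim\gamma$, as required.

For $k>2$, $K_t$ keeps its sign and $|K_t|$ increases. Hence $U\ge k(k-\delta)-\gamma\ge k^2/4$ for all $x$. Since $\rho_j$ vanishes at $z=0$, Sturm comparison gives $\beta=\partial_z\ln\rho_j\ge k/2$. This bound holds along the whole path, because $|K_t|\ge k$. The process $e^{\gamma t}\rho_j(X_t,Y_t)$ is a local martingale. By Itô's formula,

$$e^{3\gamma t}\rho_j(X_t,Y_t)\exp\{4\gamma[1-z(X_t)]/k\}$$

has relative drift $2\gamma+16\gamma^2/k^2-8\gamma\beta/k\le0$. It is therefore a non-negative supermartingale. Stopping at $\tau$ gives $\tilde{\mathbb E}\lambda^2\le e^{4\gamma/k}$, as required.

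In both cases $\tilde{\mathbb E}[\lambda K_\tau]=K_0+O(\gamma)$. Thus

$$s_j=\frac{v-u_j}{T_j}+O\big(\sqrt{\gamma/T_j}\big),\qquad U=k^2+O\big(\delta(1+k)\big).\tag{B1}$$

In particular $U\ge-1$, so $\beta\ge\cot z>0$ and $\rho_j$ increases with $z$. The Wronskian identity then gives

$$\beta-k\coth kz=\int_0^zd\bar z\,(U-k^2)\,\frac{\rho_j(\bar z)\sinh k\bar z}{\rho_j(z)\sinh kz}=O(\delta),\tag{B2}$$

because the integral of the fraction is at most $\min(1,1/k)$. Since $0\le k\coth kz-k\le1/z$, the first bound in Eq. (19) follows.

Integrating Eq. (B2) from the wall $z=1$ yields

$$\rho_j=M_j(v)\,\frac{\sinh k_jz_j}{\sinh k_j}\,e^{O(\delta)} .\tag{B3}$$

Set $T_1=1$, $\pi_0=\rho_0/f_{\rm st}$ and $\Lambda=1+a^2+\ln(R/x)$. Since $s=\pi_0s_0+(1-\pi_0)s_1$, Eq. (B1) implies

$$s-c=\pi_0(R-1)v+O\big(a+\sqrt{\gamma R}\big).$$

Equation (B3) and $\sinh k/\sinh kx\le e^k/x$ give

$$\ln\pi_0\le\ln(\rho_0/\rho_1)\le-\tfrac12(R-1)v^2+2\sqrt\Lambda\,|v|+O(\Lambda).$$

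If $(R-1)|v|$ exceeds a large multiple of $\sqrt{R\Lambda}$, the right-hand side is at most $-(R-1)v^2/4$, and then $\pi_0(R-1)|v|\le\sqrt R$. Otherwise we use $\pi_0\le1$. In either case $|s-c|^2\lesssim R\Lambda\le\Theta/x$, which completes Eq. (19).

## Appendix C: Growth of H at bounded inelasticity

Both constructions use the subadditivity $(\sum r_i')^2/\sum r_i\le\sum r_i'^2/r_i$, valid for $r_i\ge0$.

### 1. Regime 3

Set $T_1=1$, and let $\Gamma\ge1$ bound both $\gamma$ and $\gamma a^2$. Constants may depend on $\Gamma$. Define

$$L=1+\ln R+a^2,\quad J=\sqrt{\gamma RL},\quad\ell=J^{-2/5},\quad v_1=-\frac14\sqrt{\frac L{\Gamma R}},\quad v_2=-\sqrt{\frac\Gamma\gamma}.$$

Since $J^2=\gamma\Theta\to\infty$ and $\gamma L\le\Gamma(2+\ln R)$, we have $R\to\infty$ and $v_1/v_2\to0$. Also $|v_2|\ge\max(1,a)$.

For $v<0$ we have $Y_\tau\le\lambda v$. By Eq. (7), $f_{\rm st}$ is then smooth there, and $c$, $s_0$, $s_1$ and $s$ are negative. Write $c^{(i)}$ and $s^{(i)}$ for the values of $c$ and $s$ at $v_i$. On $[\ell,2\ell]$ we have $c^{(1)}=o(v_2)$ and $|v_2|\le|c^{(2)}|\le2|v_2|$. We claim that, eventually,

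$$|s^{(1)}|\ge R|v_1|/2,\qquad|s^{(2)}|\lesssim|v_2|/\ell .\tag{C1}$$

For the first bound, note that $\gamma a\ell^3/|v_1|\lesssim J\ell^3\to0$. Thus $|Y_\tau|\le2|v_1|$ on $\mathcal E_\ell$, and $\rho_0(x,v_1)\gtrsim\sqrt R\,e^{-L/(8\Gamma)}$. On the other hand, $\lambda^{1/\Gamma}\le e^\tau$ gives

$$\rho_1(x,v_1)\le e^{-a^2/2}\,\mathbb E\big[\lambda e^{-\lambda^2v_1^2/2}\big]\le e^{-a^2/2}|v_1|^{1/\Gamma-1}\,\mathbb E\lambda^{1/\Gamma}\lesssim\sqrt R\,e^{-L/(2\Gamma)} .$$

Hence $\rho_0\ge\rho_1$ eventually. Equation (7) gives $|s_0|\ge R|v_1|$, and the first bound follows.

For the second bound, the standardised distance $|Y_\tau-u_j|/\sqrt{T_j}$ exceeds its initial value, which is at least one, by at least $\lambda-1$. Therefore

$$\lambda^2\,\partial_vM_j(Y_\tau)\le\lambda^3e^{1-\lambda}\,\partial_vM_j(v_2)\le4\,\partial_vM_j(v_2).$$

For large $R$, this implies $\partial_vf_{\rm st}(x,v_2)\lesssim|v_2|M_1(v_2)$. On $\{\tau\le1\}$ we have $|Y_\tau-v_2|\lesssim\gamma|v_2|$, so $M_1(Y_\tau)\gtrsim M_1(v_2)$. Thus $\rho_1(x,v_2)\gtrsim xM_1(v_2)$, which proves Eq. (C1).

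Now take the regular PDF

$$f=(1-m_1-m_2)f_{\rm st}+m_1d_1(v)+m_2d_2(v),$$

where $d_i$ is a narrow, smooth, normalised bump at $v_i$. The weights are $m_i=n_i^2\le1/4$, with $n_i$ fixed smooth functions of $x/\ell$ supported in $\ell<x<2\ell$. We require $m_2=1/4$ on the support of $m_1$.

With $b=(\ln f_{\rm st})'$, Eq. (8) gives $\int dx\,(n'-bn)^2=\int dx\,[n'^2+\gamma(cs-1)n^2]$. The contribution of each bump to the diffusive term is thus bounded by

$$\int dx\,(2n_i'-bn_i)^2\le\int dx\,(4n_i'^2+2\gamma\,cs\,m_i).$$

As the bumps shrink, $w\to\sum m_ic^{(i)}$ and $\langle\partial_vr\rangle\to\sum m_is^{(i)}$. All products of these terms are non-negative, so in this limit

$$\mathcal D\ge\gamma\int dx\,m_1|s^{(1)}|\Big(\tfrac14|c^{(2)}|-2|c^{(1)}|\Big)-2\gamma\int dx\,m_2c^{(2)}s^{(2)}-O(1/\ell).$$

By Eq. (C1), the first term is $\gtrsim\gamma\ell R|v_1v_2|=J^{3/5}/4$. The other two are $O(J^{2/5})$. Hence $\mathcal D>0$ eventually, for sufficiently narrow bumps.

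### 2. Regime 4

Set $a=1$, so that $\gamma\to0$ and $T_j/\gamma\to0$. Fix a small $\vartheta\le1/10$, on which constants may depend. We will add particles with velocities near $1/2$, which are rare in the steady state.

First, we bound from below how rare they are. Suppose that $|X-1/2|\le\vartheta/4$ up to time $\gamma^{-1}\ln(2/\vartheta)$, and that $|V_*-1/2|\le1$. Then Eq. (6) gives $|V-1/2|\le\vartheta$. By Eq. (9), rescaled to this smaller interval, the steady mass of $\{|v-1/2|\le\vartheta\}$ is at least $e^{-I/\gamma}$, for some $I=I(\vartheta)$.

Let $g=\exp[-I(v-1/2)^2/(\vartheta^2\gamma)]$. Choose the velocity window $[v_\gamma-\sqrt\gamma,v_\gamma+\sqrt\gamma]$ that has the largest mass under $gf_{\rm st}\,dx\,dv$. This mass is at least $\sqrt\gamma\,e^{-2I/\gamma}$, which forces $|v_\gamma-1/2|\le2\vartheta$ eventually.

Multiply $g$ by a fixed smooth cutoff in $(v-v_\gamma)/\sqrt\gamma$, equal to one on $[-1,1]$ and supported in $[-2,2]$. Normalise the product $g_\gamma\ge0$ so that $p_\gamma=\langle g_\gamma\rangle$ has unit integral over $x$. By the maximality of the window, the derivative of the cutoff contributes only $O(\sqrt\gamma)$ to the following relations, the second of which comes from Eq. (8):

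$$\gamma\langle\partial_vg_\gamma\rangle=\sigma_\gamma p_\gamma+O(\sqrt\gamma),\qquad p_\gamma''=\sigma_\gamma(v_\gamma-x)p_\gamma+O(\sqrt\gamma).$$

The errors are measured in $L^1(0,1)$, and $\sigma_\gamma=-2I(v_\gamma-1/2)/\vartheta^2$ is bounded. At the walls, $p_\gamma(j)\le\gamma^{-1/2}\exp[2I/\gamma-1/(32T_j)]\to0$.

The functions $p_\gamma$ are thus uniformly Lipschitz. Along a subsequence they converge uniformly, and then in $C^1$ by the differential equation. The limit is a non-zero solution of

$$p''=\sigma(v_*-x)p,\qquad p\ge0,\qquad p(0)=p(1)=0,\qquad|v_*-1/2|\le2\vartheta .\tag{C2}$$

Let $\bar v$ be a smooth function of $v$, equal to $v$ on $[-1,2]$ and constant for large $|v|$. Put $W=x(1-x)$. By Eq. (6), $V\to X_\tau$ in mean square, uniformly in $x$. Hence ${\rm Var}\,\bar v$ and $\langle c\bar v\rangle$ tend to $W$. By Eq. (8), $\langle\bar v\rangle\to x$ in $C^1$.

For a constant $d$ and a smooth cutoff $0\le\phi\le1$ vanishing near the walls, take

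$$r=\epsilon\phi\,g_\gamma+\big\{1+\epsilon\phi\,[d(\bar v-\langle\bar v\rangle)-p_\gamma]\big\}.$$

The expression in braces is $1+O(\epsilon)$, uniformly in $\gamma$ and $\phi$. So $r$ defines a regular PDF for small $\epsilon>0$. Subadditivity gives

$$\begin{aligned}\liminf\mathcal D\ge{}&\epsilon^2\sigma\int dx\,\phi^2p\,[(v_*-x)p+dW]-\epsilon\int dx\,p\,\frac{\phi'^2}\phi\\&-\epsilon^2[1+O(\epsilon)]\int dx\,\big\{d^2W\phi'^2+[(\phi p)'+d\phi]^2\big\}.\end{aligned}$$

Since $\int dx/W$ diverges at both walls, logarithmic cutoffs allow $\phi\to1$ with $\int dx\,W\phi'^2/\phi\to0$. Also $p\lesssim W$, and Eq. (C2) gives $\sigma\int(v_*-x)p^2=-\int p'^2$. The right-hand side therefore tends to

$$\epsilon^2\Big[d\,\sigma\int dx\,Wp-d^2-2\int dx\,p'^2+O(\epsilon)\Big].$$

With $d=\frac\sigma2\int Wp$, this is positive for small $\epsilon$ provided that

$$\sigma^2\Big(\int dx\,Wp\Big)^2>8\int dx\,p'^2 .\tag{C3}$$

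Appendix D proves Eq. (C3) for small $\vartheta$. Choosing first $\epsilon$, then $\phi$, and finally a late term of the sequence, we obtain $\mathcal D>0$.

## Appendix D: Derivation of Eq. (C3)

For $|v_*-1/2|\le1/4$, Sturm comparison bounds $|\sigma|$ in Eq. (C2), since otherwise $p$ would change sign. The solutions with $p'(0)=1$ thus form a compact family. As Eq. (C3) is strict, it suffices to prove it for $v_*=1/2$.

Put $\zeta=x-1/2$, so that $p''=-\sigma\zeta p$ with $\sigma\ne0$, and $W=1/4-\zeta^2$. Normalise $\int p^2=1$ and write $[Q]=\int Qp^2$. Define $A=\int p'^2=\sigma[\zeta]$.

The function $\Pi=p^2$ satisfies $\Pi'''+4\sigma\zeta\Pi'+2\sigma\Pi=0$, with $\Pi=\Pi'=0$ at the walls. Hence $[Q'''+4\sigma\zeta Q'+2\sigma Q]=0$ for every polynomial $Q$ that vanishes at the walls. The choices $Q=W$, $\zeta W$ and $\zeta W^2$ give, in turn,

$$[\zeta^2]=\frac1{20},\qquad\sigma[\zeta W]=\frac{A+3}7,\qquad[\zeta W^2]=\frac2{11}[\zeta W].$$

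It follows that

$$\|Wp\|_2^2\ge[W]^2=\frac1{25},\qquad\|(Wp)'\|_2^2=4[\zeta^2]+\sigma[\zeta W^2]=\frac{107+10A}{385}.$$

The sharp one-dimensional Nash inequality [18] states that $\|\Phi\|_2^6\le\frac{27}{16\pi^2}\|\Phi'\|_2^2\,\|\Phi\|_1^4$ for $\Phi\in H^1(\mathbb R)\cap L^1(\mathbb R)$. Applied to $Wp$, extended by zero, it gives

$$\Big(\int Wp\Big)^4\ge\frac{16\pi^2}{27}\,\frac{385}{25^3(107+10A)}>\frac1{7(107+10A)} .$$

The uncertainty inequality $A([\zeta^2]-[\zeta]^2)\ge1/4$ gives $A>5$ and $\sigma^2/A\ge20A^2/(A-5)$. The quantity $A^2/(A-5)$ is at least $20$ and at least $A+5$. Hence $(\sigma^2/A)^2\ge8000(A+5)$, and

$$\frac{\sigma^4}{A^2}\Big(\int Wp\Big)^4>\frac{8000(A+5)}{7(107+10A)}\ge\frac{80000}{1099}>64 .$$

This is Eq. (C3).
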